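\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\operatorname{E}}
\newcommand{\M}{\operatorname{M}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Concavity of Consumption Functions and Uniqueness\\ in the Intertemporal Keynesian Cross}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{ARS2024} have reduced the baseline heterogeneous-agent New Keynesian model to a fixed point problem, the intertemporal Keynesian cross, whose determinacy is usually checked numerically after linearization. This paper proves determinacy in the nonlinear model with i.i.d.\ productivity, for any constant relative risk aversion and any initial wealth distribution. A bounded equilibrium exists, and there is at most one in which income never falls faster than an explicit rate. Under a condition on fiscal policy, which holds for constant debt when the interest rate is negative, zero, or small, there is exactly one bounded equilibrium. Deficit-financed spending then has a cumulative multiplier of at least one at every horizon, and equalizing wealth raises cumulative output. The driving force is the concavity of consumption functions.
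\end{abstract}

\section{Introduction}

\citet{Keynes1936} introduced the consumption function in order to determine output and the effects of fiscal policy. The shape of this function at the household level is now well understood. It is concave under hyperbolic absolute risk aversion \citep{CarrollKimball1996}, and no other preferences guarantee concavity in all saving problems \citep{Toda2021}. For impatient households, the exact condition is that inverse absolute prudence be concave \citep{Suen2011,Toda2026}. The usual motivation for these results is macroeconomic: if the poor spend more of an extra dollar than the rich, then transfers, deficits, and the wealth distribution should matter for output.

Much less is known about this macroeconomic step. When households face uninsurable risk and a borrowing constraint, aggregate consumption at each date depends on aggregate income at all dates. Demand-determined output then solves an infinite system of nonlinear equations, the intertemporal Keynesian cross of \citet{ARS2024}. Does this system determine output? If so, do deficits and redistribution raise it? Existing answers rely on special cases that can be aggregated in closed form, or on criteria that are evaluated at a numerically computed Jacobian \citep{ARS2023,Hagedorn2023}.

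This paper answers both questions from primitives when utility has constant relative risk aversion and idiosyncratic productivity is independent over time. The model has positive public debt, an occasionally binding borrowing constraint, and an endogenous wealth distribution. Risk need not be small, and the economy need not start near a steady state. The key step is an aggregate consequence of concavity: among income paths that do not fall too fast, \emph{moving aggregate income to an earlier date, with its present value held fixed, raises cumulative aggregate consumption at every horizon}. This is not evident, because aggregate income also scales idiosyncratic risk, and a household that is unlucky today and lucky tomorrow loses from the change. I prove it by pairing each household with one that draws the same two productivities in the opposite order. The property plays the role that gross substitutability plays in exchange economies. It yields uniqueness, the sign of the effects of deficits and redistribution, and, at negative interest rates, global convergence to the steady state.

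\section{Main result}\label{sec:main}

I use the one-asset model of \citet{ARS2024}. Monetary policy fixes the gross real interest rate at $R>0$, and output is determined by demand. (In a detrended economy, $R<1$ means that the interest rate is below the growth rate.) There is a unit mass of households. Each foresees the path $Z=(Z_t)_{t\ge0}$ of aggregate after-tax income and solves
\begin{subequations}\label{eq:IF}
\begin{align}
&\text{maximize} && \E_0\sum_{t=0}^\infty \beta^tu(c_t)\\
&\text{subject to} && c_t+a_t=w_t:=Ra_{t-1}+e_tZ_t,\quad a_t\ge 0,
\end{align}
\end{subequations}
where $\beta\in(0,1)$ and $u'(c)=c^{-\gamma}$ with $\gamma>0$. Productivity $e_t$ is i.i.d.\ with mean one. Its support is a compact subset of $(0,\infty)$ with maximum $\bar e$. Initial assets $a_{-1}\ge0$ are independent of $(e_t)$ and have a finite mean $B_{-1}$.

For a positive random variable $X$, let $\M[X]:=(\E X^{-\gamma})^{-1/\gamma}$. This power mean is increasing, concave, and homogeneous of degree one, hence superadditive, and $\M[X]\le\E X$. Throughout I assume
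\begin{equation}
\rho:=(\beta R)^{1/\gamma}<1\quad\text{and}\quad \M[e]<\rho\bar e.\label{eq:standing}
\end{equation}
The first inequality is impatience. The second says that a household with no assets and the best draw wants to save when aggregate income is constant. Without it there is no stationary demand for assets.

Call a path $Z$ \emph{bounded} if $0<\inf Z_t\le\sup Z_t<\infty$. The first lemma collects properties of \eqref{eq:IF} that are essentially known \citep{CarrollKimball1996,MST2020,MaToda2021}.

\begin{lem}\label{lem:policy}
For bounded $Z$, problem \eqref{eq:IF} has a unique solution. It is given by consumption and saving functions $c_t(w)>0$ and $s_t(w)=w-c_t(w)$, which have the following properties.
\begin{enumerate}
\item $c_t$ is increasing and concave. It depends only on $(Z_k)_{k>t}$ and is nondecreasing in these incomes.
\item With $s_t(0):=0$, the function $s_t$ is nondecreasing and Lipschitz with constant $\rho/R$.
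\item The Euler inequality
\begin{equation}
\rho c_t(w)\le \M[c_{t+1}(Rs_t(w)+eZ_{t+1})]\label{eq:euler}
\end{equation}
holds, with equality if $s_t(w)>0$.
\item If a sequence of paths with values in a fixed compact subset of $(0,\infty)$ converges date by date, then the functions $s_t$ converge locally uniformly to those of the limit path.
\end{enumerate}
\end{lem}

Note also that multiplying $a_{-1}$ and $Z$ by $\lambda>0$ multiplies the optimal plan by $\lambda$. Let $C_t(Z):=\E c_t$ and $A_t(Z):=\E a_t$ be aggregate consumption and assets.

A \emph{fiscal policy} is a sequence of purchases $G_t\ge0$ and debt $B_t$. The primary deficit is $D_t:=B_t-RB_{t-1}$, and the revenue $T_t:=G_t-D_t$ is raised by a proportional income tax. I always assume that the debt path is \emph{admissible}, meaning that
\begin{equation}
\bar B:=\sup_{t\ge-1}B_t<\infty\quad\text{and}\quad b:=\inf_{t\ge0}(B_t-\rho B_{t-1})>0.\label{eq:admissible}
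\end{equation}
Any constant positive debt is admissible. An \emph{equilibrium} is a bounded path $Z$ such that output $Y_t:=Z_t+T_t$ solves the intertemporal Keynesian cross
\begin{equation}
Y_t=G_t+C_t(Y-T)\quad\text{for all }t\ge0.\label{eq:IKC}
\end{equation}
The budget constraints give $A_t-B_t=R(A_{t-1}-B_{t-1})+Y_t-G_t-C_t$, where $A_{-1}=B_{-1}$. Hence \eqref{eq:IKC} is equivalent to $A_t(Z)=B_t$ for all $t\ge0$.

Steady states are easy to describe. If $Z\equiv1$, the map $a\mapsto s(Ra+e)$ is a contraction with modulus $\rho$ for each $e$, so there is a unique stationary distribution of assets with a finite mean $\bar a$. If $\bar a$ were zero, \eqref{eq:euler} would give $\rho\bar e\le\M[e]$, contradicting \eqref{eq:standing}. By homogeneity, each debt level $B>0$ thus has a unique steady state, with income $Z^*=B/\bar a$.

To go beyond steady states, call a path $Z$ \emph{gradual} if it is bounded and
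\[
Z_{t+1}\ge\rho Z_t\quad\text{for all }t\ge0.
\]
Gradual paths form a convex cone that contains a uniform neighborhood of every positive constant path. For any sequence $X$, define its cumulative present value by
\[
q_t(X):=\sum_{k=0}^tR^{-k}X_k,\qquad q_{-1}(X):=0.
\]
The next lemma is the heart of the paper.

\begin{lem}\label{lem:timing}
For any initial distribution, any gradual paths $Z,Z'$, and any $t\ge0$,
\begin{equation}
q_t(C(Z)-C(Z'))\le\sup_{n\ge-1}q_n(Z-Z').\label{eq:timing}
\end{equation}
Equivalently, with $d_n:=q_n(Z-Z')$,
\begin{equation}
A_t(Z)-A_t(Z')\ge-R^t\Bigl(\sup_{n\ge-1}d_n-d_t\Bigr).\label{eq:maxprinciple}
\end{equation}
\end{lem}

In particular, if cumulative income is higher at every horizon, then so is cumulative consumption. Inequality \eqref{eq:maxprinciple} is a maximum principle: at a date when one path is furthest ahead in cumulative income, it generates at least as much asset demand. Combined with homogeneity, it lets us infer income from asset demand.

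\begin{lem}\label{lem:compare}
Let $Z,Z'$ be gradual, and let $(A_t)_{t\ge-1}$ and $(A_t')_{t\ge-1}$ be the aggregate assets that they generate from two initial distributions. Suppose that $(A'_t)$ is admissible.
\begin{enumerate}
\item If $R\le1$ and $\limsup_t(A_t-A_t')\le0$, then $\limsup_tq_t(Z)/q_t(Z')\le1$.
\item For any $R$, if the initial distributions coincide and $A_t\le A_t'$ for all $t$, then $q_t(Z)\le q_t(Z')$ for all $t$.
\end{enumerate}
\end{lem}

It remains to ask when equilibria are gradual. Aggregate consumption always satisfies $C_{t+1}\ge\rho C_t$ by \eqref{eq:euler}, and in equilibrium $Z_t=C_t+D_t$. Thus $D_{t+1}\ge\rho D_t$ is enough. Precautionary saving provides some further room.

\begin{lem}\label{lem:gradual}
Let $m:=\max\{0,1-\rho/R\}$, $\zeta:=Rb/\rho$, $x:=\sup_t\max\{-D_t,0\}/\zeta$, and
\[
\Gamma:=1+x-\M[1+x+m(e-1)]\ge0.
\]
Then every equilibrium is gradual provided that
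\begin{equation}
\rho D_t-D_{t+1}\le\Gamma\zeta\quad\text{for all }t\ge0.\label{eq:smooth}
\end{equation}
\end{lem}

For constant debt, \eqref{eq:smooth} reads $\rho(R-1)\le R\Gamma$, where $\Gamma$ does not depend on the debt level. This holds strictly for $R<1$. It holds strictly for $R=1$ too, because then $m>0$ and $e$ is nondegenerate by \eqref{eq:standing}. By continuity it holds strictly for all $R<\bar R$, where $\bar R>1$ depends only on $\beta$, $\gamma$, and the distribution of $e$. For such $R$, all debt paths uniformly close to a given constant one satisfy \eqref{eq:smooth} as well.

\begin{thm}\label{thm:main}
Assume \eqref{eq:standing}. For any initial distribution and any admissible fiscal policy, the following statements hold.
\begin{enumerate}
\item An equilibrium exists, and at most one equilibrium is gradual.
\item If \eqref{eq:smooth} holds, in particular if debt is constant and $R<\bar R$, then there is exactly one equilibrium, and it is gradual.
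\item Consider a second admissible policy $(G',B')$ with $B'_t\ge B_t$ for all $t$, and a second initial distribution that equals the first or is a mean-preserving contraction of it. If $Y,Y'$ are the outputs in gradual equilibria of the two economies, then
\begin{equation}
\sum_{k=0}^tR^{-k}(Y_k'-Y_k)\ge\sum_{k=0}^tR^{-k}(G_k'-G_k)\quad\text{for all }t\ge0.\label{eq:multiplier}
\end{equation}
\item If $R<1$ and $B_t\to B$, then in a gradual equilibrium $Z_t\to Z^*=B/\bar a$, and the distribution of assets converges weakly to that of the steady state.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By \eqref{eq:standing} we can take $e^*<\bar e$ with $\rho e^*>\M[e]$. Let $\pi:=\Pr(e\ge e^*)>0$, and take $\bar Z>\zeta$ so large that
\begin{equation}
\rho(e^*\bar Z-\bar B/\pi)>\M[e\bar Z+R\bar B/\pi].\label{eq:Zbar}
\end{equation}
Define a self-map of $[\zeta,\bar Z]^{\mathbb N}$ whose $t$-th coordinate is the point of $[\zeta,\bar Z]$ nearest to $Z_t+B_t-A_t(Z)$. It is continuous in the product topology by Lemma \ref{lem:policy}(iv) and dominated convergence. By the Schauder--Tychonoff theorem it has a fixed point $Z$.

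Suppose that $t$ is the first date with $A_t(Z)\ne B_t$. If $A_t(Z)>B_t$, then $Z_t=\zeta$, and Lemma \ref{lem:policy}(ii) gives the contradiction
\[
A_t(Z)\le(\rho/R)(RB_{t-1}+\zeta)=\rho B_{t-1}+b\le B_t.
\]
If $A_t(Z)<B_t$, then $Z_t=\bar Z\ge Z_{t+1}$. Since $\E a_t<\bar B$, a positive mass of households has $e_t\ge e^*$ and $a_t\le\bar B/\pi$. For these households $c_t\ge e^*\bar Z-\bar B/\pi$ and $c_{t+1}\le e_{t+1}\bar Z+R\bar B/\pi$, so \eqref{eq:euler} contradicts \eqref{eq:Zbar}. Therefore $Z$ is an equilibrium.

If $Z,Z'$ are gradual equilibria, applying Lemma \ref{lem:compare}(ii) in both directions gives $q_t(Z)=q_t(Z')$ for all $t$, so $Z=Z'$.

(ii) This follows from (i) and Lemma \ref{lem:gradual}.

(iii) Let $Z,Z'$ be the two equilibria. Write $A,C$ for the aggregate functions under the first initial distribution and $\tilde A,\tilde C$ for those under the second. Given the draws, $a_t$ is a convex function of $a_{-1}$, being a composition of nondecreasing convex functions. Hence
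\[
\tilde A_t(Z)\le A_t(Z)=B_t\le B_t'=\tilde A_t(Z'),
\]
and Lemma \ref{lem:compare}(ii) gives $q_t(Z)\le q_t(Z')$ for all $t$. The first inequality in the display and the budget constraint give $q_t(C(Z))\le q_t(\tilde C(Z))$. Lemma \ref{lem:timing} gives $q_t(\tilde C(Z))\le q_t(\tilde C(Z'))$. Now \eqref{eq:multiplier} follows from \eqref{eq:IKC}.

(iv) Note that $B\ge b>0$. Apply Lemma \ref{lem:compare}(i) in both directions to the equilibrium and the steady state with debt $B$. We obtain $q_t(Z)/q_t(Z^*)\to1$, that is, $R^tq_t(Z)\to Z^*/(1-R)$. Therefore
\[
Z_t=R^tq_t(Z)-R\cdot R^{t-1}q_{t-1}(Z)\to Z^*.
\]
By Lemma \ref{lem:policy}(iv), $s_t$ converges locally uniformly to the steady-state saving function. Match each household with a steady-state household that has the same draws and assets $a_t^*$. By Lemma \ref{lem:policy}(ii), their wealth paths are bounded and $|a_t-a_t^*|\le\rho|a_{t-1}-a^*_{t-1}|+o(1)$. Hence $a_t-a_t^*\to0$ almost surely.
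\end{proof}

With a common initial distribution, \eqref{eq:multiplier} says that additional purchases have a cumulative multiplier of at least one at every horizon, as long as debt never falls below its original path. With a common policy, it says that redistributing wealth from the rich to the poor weakly raises cumulative output at every horizon.

Applied work solves the linearization of $A_t(Z)=B_t$ at a steady state, which requires inverting the Jacobian of $A$. The following corollary justifies this step and does not require \eqref{eq:smooth}. Its hypothesis only says that the linearization exists and has the usual asymptotically time-invariant form.

\begin{cor}\label{cor:linear}
Let the initial distribution be that of a steady state. Suppose that $A$, as a map into $\ell^\infty$, is Fr\'echet differentiable in the supremum norm at the constant path $Z^*$. Suppose also that the derivative is a matrix $J$ with $|J_{tj}|\le K\vartheta^{|t-j|}$ for some $K$ and $\vartheta<1$, and that $\alpha_n:=\lim_{j\to\infty}J_{j+n,j}$ exists for each $n\in\mathbb Z$. Then $J$ is injective on $\ell^\infty$. If $\beta R^{1+\gamma}<1$, then $J$ is invertible on $\ell^\infty$, and $\alpha(z):=\sum_n\alpha_nz^n$ has no zeros and winding number zero on the unit circle.
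\end{cor}

\begin{proof}
By homogeneity assume $Z^*=1$, and let $B=\bar a$. For a constant path $1+\eta$ with $\eta\ge0$, comparing with the steady-state plan multiplied by $1+\eta$ and using Lemma \ref{lem:policy}(ii) gives
\begin{equation}
0\le(1+\eta)B-A_t(1+\eta)\le\rho^{t+1}\eta B.\label{eq:scale}
\end{equation}
Suppose $Jv=0$ with $v\in\ell^\infty$, and let $\eta:=\|A(1+\epsilon v)-B\|_\infty/((1-\rho)B)=o(\epsilon)$. By \eqref{eq:scale}, for small $\epsilon>0$ we have $A(1+\epsilon v)\le A(1+\eta)$ and the latter path is admissible. Lemma \ref{lem:compare}(ii) gives $\epsilon q_t(v)\le\eta q_t(1)$, so $q_t(v)\le0$ for all $t$. The same holds for $-v$, so $v=0$.

Now let $\beta R^{1+\gamma}<1$, that is, $\rho R<1$. Put $\kappa:=R$ if $R<1$ and $\kappa:=\rho R$ otherwise, so that $\kappa<1$. By \eqref{eq:scale} and dominated convergence, $\alpha(1)=B$. I claim that
\begin{equation}
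\alpha_n\le\kappa\alpha_{n-1}\quad\text{for all }n\ne0.\label{eq:signs}
\end{equation}
Lowering $Z_j$ by a small $\epsilon$ and raising $Z_{j+1}$ by $R\epsilon$ does not lower $A_t$ for $t\neq j$, by \eqref{eq:maxprinciple}. Hence $\alpha_n\le R\alpha_{n-1}$ for $n\ne0$, which proves the claim if $R<1$. If $R\ge1$, it proves the claim for $n<0$, since $\alpha_{n-1}\le0$ by Lemma \ref{lem:policy}(i).

For $R\ge 1$ and $n>0$, we first show that for any bounded path and any $w\le\hat w$,
\begin{equation}
\E[\hat X-X]\le\rho(c_t(\hat w)-c_t(w)),\label{eq:decay}
\end{equation}
where $X:=c_{t+1}(Rs_t(w)+eZ_{t+1})$ and $\hat X$ is defined likewise from $\hat w$. If $s_t(\hat w)=0$, the left side is zero. Otherwise, \eqref{eq:euler} and the concavity of $\M$ show that the right side is at least
\[
\M[\hat X]-\M[X]\ge\E[\omega(\hat X-X)],\qquad\omega:=(\hat X/\M[\hat X])^{-\gamma-1}.
\]
Both $\omega$ and $\hat X-X\ge0$ are nonincreasing in $e$, the latter because $c_{t+1}$ is concave. Also $\E\omega\ge1$ by Jensen's inequality. Chebyshev's covariance inequality now gives \eqref{eq:decay}.

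Raise $Z_t$ to $1+\epsilon$ for all $t\ge j$, and subtract the resulting plan from the steady-state plan multiplied by $1+\epsilon$. The difference in assets is nonnegative at date $j-1$ by Lemma \ref{lem:policy}(i). It stays nonnegative, because from date $j$ on the two plans have the same incomes and saving functions. Divide the mean differences at date $j+n$ by $\epsilon$, and let $\epsilon\downarrow0$ and then $j\to\infty$. The asset differences tend to $\delta_n:=\sum_{k>n}\alpha_k\ge0$ for $n\ge-1$. The consumption differences tend to $\chi_n:=R\delta_{n-1}-\delta_n$ for $n\ge0$, and $\chi_{n+1}\le\rho\chi_n$ by \eqref{eq:decay}. Since $\alpha_n=\delta_{n-1}-\delta_n$, for $n\ge0$ we obtain
\[
\rho R\alpha_n-\alpha_{n+1}=(R-1)(1-\rho)\delta_n+\rho\chi_n-\chi_{n+1}\ge0.
\]
This proves \eqref{eq:signs}.

Thus all coefficients of $p(z):=(1-\kappa z)\alpha(z)$ except the constant one are nonpositive, and $p(1)=(1-\kappa)B>0$. On the unit circle both $p(z)$ and $1-\kappa z$ have positive real parts. Hence $\alpha(z)\notin(-\infty,0]$ and the winding number is zero. The Toeplitz matrix $P$ of $p$ is uniformly diagonally dominant, so it is invertible on $\ell^\infty$. Let $L$ be the lag operator. The $\ell^1$ norms of the rows of $(I-\kappa L)J-P$ tend to zero by dominated convergence, so this operator is compact. Since $I-\kappa L$ is invertible and $J$ is injective, $J$ is invertible by the Fredholm alternative.
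\end{proof}

\section{Discussion}\label{sec:discussion}

The concavity of $c_t$ enters Lemma \ref{lem:timing} in three ways. It makes the marginal propensity to save increase with wealth. It makes the curvature $-u''(c_t)c_t'$ of the value function decrease with wealth. And it makes expected future assets convex in current wealth, a property that \citet{Huggett2004} uses to study precautionary wealth. The household-level property studied by \citet{CarrollKimball1996} and \citet{Toda2021} therefore does more than rank marginal propensities to consume: it disciplines the general equilibrium.

The closest earlier results concern linearized or analytically tractable economies. \citet{ARS2024} derive the linear intertemporal Keynesian cross, including the unit balanced-budget multiplier, and find deficit-financed multipliers above one in analytical models and calibrations. \citet{ARS2023} develop the winding number criterion for determinacy and relate it to a simple formula in common applications. \citet{Hagedorn2023} gives a local criterion in terms of aggregate marginal propensities to consume and asset demand elasticities. These criteria take endogenous derivatives as inputs, whereas Corollary \ref{cor:linear} verifies the winding number criterion for a whole class of primitives. Closed-form results are available with zero liquidity, or with logarithmic utility and liquidity proportional to output \citep{Werning2015}; with exponential utility and no binding borrowing limit \citep{AcharyaDogra2020}; and with perpetual youth \citep{ALW2024}. I am not aware of an earlier proof of uniqueness, or of \eqref{eq:multiplier}, for the nonlinear system \eqref{eq:IKC} with the households in \eqref{eq:IF}.

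Deriving uniqueness from a substitution property and homogeneity is a classical idea; see \citet{ABH1959}, and \citet{KLMW1991} for infinite horizons. In a flexible-price Huggett economy, \citet{Ndiaye2026} proves uniqueness of transitions conditional on intertemporal gross substitutes, a property that under income risk he verifies in part numerically. Lemma \ref{lem:timing} establishes the corresponding property when income, rather than the interest rate, clears the market. The two problems are different, and flexible-price economies can even have several steady states \citep{Walsh2026}. Three devices in the proofs are borrowed. Smoothing the borrowing constraint with a rare zero-income event is from \citet{Carroll2004}. Proving concavity through consumption as a function of saving is from \citet{MST2020}. The symmetrization is the one used to prove Chebyshev's inequality \citep{HLP1952}.

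Finally, I note the limits of the results. Permanent heterogeneity is harmless for Lemmas \ref{lem:timing} and \ref{lem:compare}. With finitely many types that differ in $\beta$, $\gamma$, and the distribution of $e$, we can take $\rho$ to be the largest of their values and add up the inequalities type by type. Persistent productivity shocks, which most calibrations include, are not covered, because the proof exchanges two consecutive draws. Neither are aggregate uncertainty and interest rate feedback rules. Uniqueness refers to bounded paths, as is customary. When \eqref{eq:smooth} fails, as it does for constant debt at high interest rates, I prove uniqueness only among gradual paths. This implies local uniqueness of the steady state but leaves open other equilibria with abrupt falls in income. Nonlinear convergence is proved only for $R<1$.

\appendix

\section{Proof of lemmas}

\begin{proof}[Proof of Lemma \ref{lem:policy}]
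For later use, consider the more general \emph{$(H,\epsilon)$-problem}, in which the last date is $H$ and each draw $e_t$ is independently replaced by zero with probability $\epsilon\in[0,1)$. Its solution is given by $c_H(w)=w$ and the following recursion for $t<H$. Let
\[
g_t(a):=\rho^{-1}\M[c_{t+1}(Ra+eZ_{t+1})]\quad(a>0),\qquad g_t(0):=g_t(0+).
\]
Then $s_t(w)=0$ for $w\le g_t(0)$, and otherwise $s_t(w)$ is the solution $a$ of $a+g_t(a)=w$.

If $c_{t+1}$ is positive, increasing, and concave on $(0,\infty)$, then so is $g_t$. Hence $s_t$ is nondecreasing, convex, and 1-Lipschitz, and $c_t$ is positive, increasing, and concave. This gives (ii) for $t<H$ if $\rho\ge R$. If $\rho<R$, let $m=1-\rho/R$ and suppose that $c_{t+1}(w)-mw$ is nondecreasing, as is true for $c_H$. By superadditivity of $\M$, the slopes of $a+g_t(a)$ are at least $1+mR/\rho=R/\rho$. Hence (ii) holds at $t$ and $c_t(w)-mw$ is nondecreasing. Finally, $c_t$ is nondecreasing in $c_{t+1}$ and $Z_{t+1}$. Thus (i)--(iii) hold for $t<H$.

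Let $\epsilon=0$ and $\underline c:=\underline e\inf_tZ_t>0$, where $\underline e$ is the minimum of the support of $e$. By induction $g_t\ge\underline c/\rho$ and $c_t(w)\ge\min\{w,\underline c\}$. By monotonicity of the recursion, $c_t$ decreases with $H$. Being 1-Lipschitz, these functions converge locally uniformly as $H\to\infty$. The limits satisfy (i)--(iii) and the same lower bound. The plan they generate has bounded wealth by (ii) and consumption bounded away from zero, so $\beta^t\E_0[u'(c_t)a_t]\to0$. The Euler and transversality conditions imply optimality, and strict concavity implies uniqueness.

For (iv), by the Arzel\`a--Ascoli theorem every subsequence has a further subsequence along which all $s_t$ converge locally uniformly. The limits satisfy (ii), (iii), and a lower bound of the above form for the limit path, so they are its optimal saving functions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:timing}]
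Since $R^{-t}A_t(Z)=RB_{-1}+q_t(Z)-q_t(C(Z))$, inequalities \eqref{eq:timing} and \eqref{eq:maxprinciple} are equivalent. We prove the latter, and may assume $\bar d:=\sup_{n\ge-1}d_n<\infty$. Note that $\bar d\ge0$.

\emph{Step 1: Reduction to a smooth problem.} Fix $H$ and let $\epsilon\downarrow0$ in the $(H,\epsilon)$-problem. If $c_{j+1}$ converges locally uniformly to its counterpart for $\epsilon=0$, then $g_j(a)$ converges for each $a>0$. Hence $s_j$ converges pointwise, and locally uniformly because it is 1-Lipschitz. By backward induction this holds at all dates. It therefore suffices to prove \eqref{eq:maxprinciple} in the $(H,\epsilon)$-problem with $H>t$, $\epsilon>0$, and a nonrandom $a_{-1}>0$. We can then let $\epsilon\downarrow0$ and $H\to\infty$, include $a_{-1}=0$ by continuity, and integrate over $a_{-1}$.

In this problem the draws are still i.i.d., with $\E e\le1$. We have $g_j(0)=0$, so saving is positive at all dates $j<H$. By the implicit function theorem, $c_j$ is smooth in $(w,Z)$. Define
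\[
\mu_j(w):=c_j'(w),\qquad h_j(w):=-u''(c_j(w)),\qquad\psi_j:=h_j\mu_j.
\]
Since $c_j$ is increasing and concave and $u'''>0$, all three functions are positive and nonincreasing. Moreover $\mu_j\le1$.

For $j<H$, the Euler equation is $u'(c_j(w))=\beta R\E u'(c_{j+1}(w'))$, where $w'=Rs_j(w)+eZ_{j+1}$. Differentiating in $w$ gives
\begin{equation}
\psi_j(w)=\beta R^2(1-\mu_j(w))\E\psi_{j+1}(w').\label{eq:E1}
\end{equation}
Let a dot denote the derivative with respect to $Z$ in a direction $\dot Z$, where $\dot c_j(w)$ is taken at fixed $w$. Differentiating the Euler equation gives
\[
\bigl(h_j+\beta R^2\E\psi_{j+1}\bigr)\dot c_j=\beta R\E[h_{j+1}\dot c_{j+1}+\psi_{j+1}e\dot Z_{j+1}].
\]
By \eqref{eq:E1}, the factor on the left equals $h_j/(1-\mu_j)$. Hence
\begin{equation}
h_j(w)\dot c_j(w)=\beta R(1-\mu_j(w))\E[h_{j+1}(w')\dot c_{j+1}(w')+\psi_{j+1}(w')e\dot Z_{j+1}].\label{eq:E2}
\end{equation}

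Fix $n\in\{0,\dots,H\}$ and take the direction with $\dot Z_n=1$, $\dot Z_{n+1}=-R$ (omitted if $n=H$), and all other entries zero. In Steps 2--4 we show that at any gradual $Z$, for $t<H$,
\begin{equation}
\dot A_t\le0\ \text{ if }t\ne n,\qquad\dot A_t\le\E e\ \text{ if }t=n.\label{eq:claim}
\end{equation}

\emph{Step 2: Exchanging two draws.} Fix $a_{n-1}=a>0$, and let $e,e'$ be the draws at dates $n$ and $n+1$. Put
\[
w(e):=Ra+eZ_n,\qquad\xi(e):=\mu_n(w(e))e+\dot c_n(w(e)).
\]
Thus $\xi$ is the response of consumption at date $n$, given $a$. It need not have a constant sign. We show that
\begin{equation}
\E[\phi(e)h_n(w(e))\xi(e)]\ge0\quad\text{for every bounded nondecreasing }\phi\ge0.\label{eq:key}
\end{equation}
If $n=H$, this is clear because $\xi(e)=e$. Let $n<H$, and write wealth at date $n+1$ as $W(e,e'):=Rs_n(w(e))+e'Z_{n+1}$. If $e>e'$, the Lipschitz bound on $s_n$ and the gradualness of $Z$ imply
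\begin{equation}
W(e,e')-W(e',e)\le(e-e')(\rho Z_n-Z_{n+1})\le0.\label{eq:swap}
\end{equation}
That is, of two households with the same pair of draws, the one that was lucky first ends up poorer.

Since $\dot c_{n+1}=0$, equations \eqref{eq:E1} and \eqref{eq:E2} give
\[
h_n(w(e))\xi(e)=\beta R^2(1-\mu_n(w(e)))\E\bigl[\psi_{n+1}(W(e,e'))(e-e')\bigm|e\bigr].
\]
The left side of \eqref{eq:key} therefore equals $\beta R^2\E[f(e,e')(e-e')]$, where
\[
f(e,e'):=\phi(e)\,(1-\mu_n(w(e)))\,\psi_{n+1}(W(e,e')).
\]
If $e>e'$, each of the three nonnegative factors of $f(e,e')$ is at least the corresponding factor of $f(e',e)$; for the third factor we use \eqref{eq:swap}. Since $e,e'$ are i.i.d.,
\begin{equation}
\E[f(e,e')(e-e')]=\tfrac12\E[(f(e,e')-f(e',e))(e-e')],\label{eq:symmetrize}
\end{equation}
which is nonnegative. This proves \eqref{eq:key}.

\emph{Step 3: Dates $t\le n$.} If $n\ge1$, the expectation in \eqref{eq:E2} for $j=n-1$ is $\E[h_n\xi]$, which is nonnegative by \eqref{eq:key} with $\phi=1$. Hence $\dot c_{n-1}\ge0$, and by \eqref{eq:E2} again $\dot c_j\ge0$ for all $j<n$. Along each history, $\dot a_{-1}=0$ and $\dot a_j=R(1-\mu_j)\dot a_{j-1}-\dot c_j$ for $j<n$. Thus $\dot a_j\le0$ for all $j<n$. At date $n$,
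\begin{equation}
\dot a_n=R(1-\mu_n)\dot a_{n-1}+e-\xi(e)\le e-\xi(e).\label{eq:an}
\end{equation}
Taking $\phi(e)=1/h_n(w(e))$ in \eqref{eq:key} gives $\E\xi\ge0$, so $\dot A_n\le\E e$.

\emph{Step 4: Dates $t>n$.} Let $F(w)$ be expected assets at date $t$, given wealth $w$ at date $n+1$. This function is smooth, nondecreasing, and convex, and it does not depend on $Z_n$ or $Z_{n+1}$. Condition on the history up to date $n-1$. Since $\dot w_{n+1}=R(\dot a_n-e')$, by \eqref{eq:an} the derivative of expected assets at date $t$ is at most
\[
R\E[F'(W(e,e'))(e-e')]-R\E[F'(W(e,e'))\xi(e)].
\]
The first expectation is nonpositive, by identity \eqref{eq:symmetrize} applied to $F'\circ W$, inequality \eqref{eq:swap}, and the convexity of $F$. The second is nonnegative by \eqref{eq:key}, because
\[
\phi(e):=\frac{\E[F'(W(e,e'))\mid e]}{h_n(w(e))}
\]
is nonnegative and nondecreasing. This completes the proof of \eqref{eq:claim}.

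\emph{Step 5: Integration.} Use $q_0(Z),\dots,q_H(Z)$ as coordinates. Then $\partial/\partial q_n$ is $R^n$ times the derivative in the direction considered above, and $\sum_n\partial/\partial q_n=\partial/\partial Z_0$. Let $\nu_n$ be the average of $\partial A_t/\partial q_n$ over the segment from $Z'$ to $Z$, all of whose points are gradual. By \eqref{eq:claim}, $\nu_n\le0$ for $n\ne t$ and $\nu_t\le R^t$. Also $\sum_n\nu_n\ge0$, because $Z_0$ only raises initial wealth. Therefore
\[
A_t(Z)-A_t(Z')=\sum_{n=0}^H\nu_nd_n=\bar d\sum_{n=0}^H\nu_n-\sum_{n=0}^H\nu_n(\bar d-d_n)\ge-R^t(\bar d-d_t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Write $q_t=q_t(Z)$ and $q_t'=q_t(Z')$. Let $b,\bar B$ be the constants in \eqref{eq:admissible} for $(A_t')$, so that $b\le A_t'\le\bar B$ for $t\ge0$. For $\lambda>1$ and $\tau\ge-1$, put
\[
d_t^\lambda:=q_t-\lambda q_t',\qquad\bar d_\tau^\lambda:=\sup_{n\ge\tau}d_n^\lambda.
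\]
Let $a_t,a_t'$ be the two optimal asset processes, driven by the same draws. Let $\hat a_t$ be the assets of a household that holds $a_\tau$ at the end of date $\tau$ and faces the path $\lambda Z'$ thereafter. Lemma \ref{lem:timing}, applied from date $\tau+1$ on, gives
\[
A_t-\E\hat a_t\ge-R^t(\bar d_\tau^\lambda-d_t^\lambda)\quad\text{for }t>\tau.
\]
By homogeneity, $\lambda a_t'$ follows the same recursion as $\hat a_t$. Lemma \ref{lem:policy}(ii) then gives $\lambda a_t'-\hat a_t\le\rho^{t-\tau}(\lambda a_\tau'-a_\tau)^+$. Combining the two inequalities,
\begin{equation}
R^t(\bar d_\tau^\lambda-d_t^\lambda)\ge\lambda A_t'-A_t-\rho^{t-\tau}\E(\lambda a_\tau'-a_\tau)^+\quad\text{for }t>\tau.\label{eq:restart}
\end{equation}
In particular,
\begin{equation}
R^t(\bar d_\tau^\lambda-d_t^\lambda)\ge(\lambda-1)b-(A_t-A_t')-\rho^{t-\tau}\lambda\bar B\quad\text{for }t>\tau.\label{eq:restart2}
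\end{equation}

(i) Here $q_t'\to\infty$, and $\lambda^*:=\limsup q_t/q_t'$ is finite because the paths are bounded. Suppose $\lambda^*>1$ and let $\eta:=(\lambda^*-1)b/2$. There is $N\ge1$ such that the right side of \eqref{eq:restart2} is at least $\eta$ whenever $\lambda\in(\lambda^*,\lambda^*+1]$ and $t\ge\tau+N$. For such $\lambda$ we have $d_t^\lambda\to-\infty$, so $\bar d_{-1}^\lambda<\infty$. Since $R^{-t}$ is nondecreasing,
\[
\bar d_{\tau+N}^\lambda\le\bar d_\tau^\lambda-\eta R^{-(\tau+N)}\le\bar d_\tau^\lambda-\eta'(q'_{\tau+N}-q'_\tau),\qquad\eta':=\frac{\eta}{N\sup_kZ_k'}.
\]
Iterating backward from $t$ gives $d_t^\lambda\le\bar d_t^\lambda\le\bar d_{-1}^\lambda-\eta'(q_t'-q_N')$. Dividing by $q_t'$ and letting $t\to\infty$ gives $\lambda^*\le\lambda-\eta'$. Since $\eta'>0$ does not depend on $\lambda$, letting $\lambda\downarrow\lambda^*$ is a contradiction.

(ii) Take $a_{-1}=a_{-1}'$ and $\tau=-1$ in \eqref{eq:restart}. For all $t\ge0$, the right side is at least $(\lambda-1)(A_t'-\rho^{t+1}A_{-1}')\ge(\lambda-1)b>0$. Hence the supremum $\bar d_{-1}^\lambda$ is not attained at any $t\ge0$. If $\limsup_td_t^\lambda\le0$, a positive supremum would be attained at some $t\ge0$. Therefore, for $\lambda>1$,
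\begin{equation}
\limsup_{t\to\infty}d_t^\lambda\le0\implies d_t^\lambda\le0\ \text{ for all }t.\label{eq:boundary}
\end{equation}
It now suffices to show that $\limsup q_t/q_t'\le1$, for then \eqref{eq:boundary} applies to every $\lambda>1$ and we can let $\lambda\downarrow1$. If $R\le1$, this is part (i).

Let $R>1$. Then $q_t,q_t'$ have finite limits $q_\infty,q'_\infty$. Put $\Delta_t:=q_\infty-q_t$ and $\Delta_t':=q_\infty'-q_t'$, so that
\[
d_t^\lambda=q_\infty-\lambda q'_\infty-(\Delta_t-\lambda\Delta_t').
\]
Suppose $\lambda_0:=q_\infty/q_\infty'>1$. Applying \eqref{eq:boundary} to $\lambda_0$ gives $\Delta_t\ge\lambda_0\Delta_t'$ for all $t$, so $\ell:=\liminf\Delta_t/\Delta_t'\in(1,\infty)$. For $\lambda\in(1,\ell)$, take $\tau$ such that $\Delta_n\ge\lambda\Delta_n'$ for all $n\ge\tau$. Then $\bar d_\tau^\lambda=q_\infty-\lambda q_\infty'$, and \eqref{eq:restart2} gives
\[
R^t\Delta_t'\Bigl(\frac{\Delta_t}{\Delta_t'}-\lambda\Bigr)\ge(\lambda-1)b-\rho^{t-\tau}\lambda\bar B\quad\text{for }t>\tau.
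\]
We have $R^t\Delta_t'\le\sup_kZ_k'/(R-1)$. Letting $t\to\infty$ along a subsequence on which $\Delta_t/\Delta_t'\to\ell$, we obtain
\[
(\ell-\lambda)\frac{\sup_kZ_k'}{R-1}\ge(\lambda-1)b.
\]
Letting $\lambda\uparrow\ell$ is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gradual}]
Let $Z$ be an equilibrium. Lemma \ref{lem:policy}(ii) gives $B_t\le\rho B_{t-1}+(\rho/R)Z_t$, so $Z_t\ge\zeta$. Hence $C_t=Z_t-D_t\le(1+x)Z_t$ for all $t$.

Fix $a_t$, and let $X:=c_{t+1}(Ra_t+eZ_{t+1})$ have mean $\bar c$. By Lemma \ref{lem:policy}, the function $c_{t+1}(w)-mw$ is nonnegative and nondecreasing. Therefore $X_0:=\bar c+mZ_{t+1}(e-1)$ is positive, and $X-X_0$ is nondecreasing in $e$ with mean zero. By convexity and Chebyshev's covariance inequality,
\[
\E X^{-\gamma}\ge\E X_0^{-\gamma}-\gamma\E[X_0^{-\gamma-1}(X-X_0)]\ge\E X_0^{-\gamma}.
\]
Thus \eqref{eq:euler} gives $\rho c_t\le\M[\bar c+mZ_{t+1}(e-1)]$. The right side is concave in $\bar c$, whose average over households is $C_{t+1}$. By Jensen's inequality and then superadditivity,
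\begin{align*}
\rho C_t&\le\M[C_{t+1}+mZ_{t+1}(e-1)]\\
&\le Z_{t+1}\M[1+x+m(e-1)]-\bigl((1+x)Z_{t+1}-C_{t+1}\bigr)=C_{t+1}-\Gamma Z_{t+1}.
\end{align*}
Since $Z=C+D$, condition \eqref{eq:smooth} gives $Z_{t+1}-\rho Z_t\ge\Gamma\zeta+D_{t+1}-\rho D_t\ge0$.
\end{proof}

\end{document}
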